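\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\i}{\mathbf{i}}
\newcommand{\cS}{\mathcal X}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\g}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\varTheta}
\newcommand{\Mp}{M^\times}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\,{}^t}
\newcommand{\pr}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\qed}{\hfill$\square$\bigbreak}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Thomae type formula for K3 surfaces branching along six lines:
a proof by multilinearity}
\author{Claude}
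\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the formula of Matsumoto and Terasoma which relates
ten theta constants on the domain of type $I_{22}$ to a period of the double
plane branching along six lines. We show that the square of a theta constant
divided by the square of the period is an entire function of the equations of
the lines, and hence is linear in each equation. Its symmetries then force it
to be a product of two determinants. The proof needs no knowledge of the
monodromy group, the inverse of the period map, the Satake compactification or
the zeros of the theta constants.
\end{abstract}

\tableofcontents

\section{Introduction}
For the elliptic curve $s^2=t(1-t)(1-\lambda t)$ with normalized period
$\tau$, Jacobi's formula reads
$$
\frac{\big(\vartheta_{[00]}^4(\tau),\vartheta_{[01]}^4(\tau),
\vartheta_{[10]}^4(\tau)\big)}{\w_B^2}
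=\frac{(1,1-\lambda,\lambda)}{\pi^2},\qquad
\w_B=\int_0^1\frac{dt}{\sqrt{t(1-t)(1-\lambda t)}}.
$$
Thus three quotients of transcendental functions are polynomials of degree at
most one in $\lambda$. Thomae \cite{To} extended this formula to hyperelliptic
curves.

Matsumoto and Terasoma \cite{MT} found an analogue for the K3 surface $\cS(x)$
obtained from the double cover of $\P^2$ branching along six lines in general
position, whose equations are the columns of a $3\times6$ matrix $x$. It
involves the following objects:
\begin{enumerate}
\item a period $\w_{34}(x)$ of $\cS(x)$, and the normalized period matrix
$\tau(x)$, which lies in the symmetric domain $\D$ of type $I_{22}$;
\item ten theta constants $\hh_{\la J\ra}$ on $\D$, one for each partition
$\la J\ra$ of $\{1,\dots,6\}$ into two triples;
\item the products $x\la J\ra$ of two complementary minors of $x$.
\end{enumerate}
Their main theorem states that
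\begin{equation}\label{intro}
\hh_{\la J\ra}^2(\tau(x))=\frac{1}{4\pi^4}\,x\la J\ra\,\w_{34}(x)^2 .
\end{equation}

The proof in \cite{MT} rests on the global theory of the period map developed
in \cite{MSY} and \cite{Ma}. It uses the determination of the monodromy group,
its comparison with a unitary group over $\Z[\i]$, the identification of the
Satake compactification with $\P^4$, and the zero divisors of the theta
constants. The constant is then obtained from Jacobi's formula. The related
identities of Hosono, Lian and Yau \cite{HLY} also start from the projective
form of (\ref{intro}) proved in \cite{Ma}.

In this paper, we prove (\ref{intro}) without any of these results. The key is
to study $f=\hh_{\la J\ra}^2(\tau(x))/\w_{34}(x)^2$ on the vector space of
matrices $x$, rather than on a moduli space. When three lines become
concurrent, the periods undergo a reflection. The Euclidean algorithm shows
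that this reflection preserves $f$, and $f$ stays bounded. So $f$ is entire.
Being homogeneous of degree one in each column, it is multilinear. For
$J=\{1,2,3\}$, it is alternating in the first three columns and in the last
three, so it is a multiple of $x\la123\ra$. Permuting the columns gives the
other nine cases, and the constant comes from
$\int_0^1dt/\sqrt{t(1-t)}=\pi$. Besides basic facts on periods, we use the
Picard--Lefschetz formula, Poisson summation and the removable singularity
theorems. The formulas of Jacobi and Thomae are not used.

The idea of turning modular forms into polynomials by means of periods is due
to Igusa \cite{I} for binary forms, and Vinberg \cite{V} applies it to other
families of K3 surfaces. Mumford's proof of Thomae's formula \cite{Mu} also
uses monodromy and the behavior at the boundary. Nakano \cite{N} uses Hartogs'
theorem to lift a known projective identity to a Thomae type formula for eight
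points on $\P^1$. Our cycles and notation are those of \cite{MT}. The facts in
\S\ref{family} and \S\ref{domain} are known in substance from \cite{F},
\cite{MSY} and \cite{Ma}; we prove them here in the weak form that we need.

\section{The family of K3 surfaces}\label{family}
\subsection{Double planes branching along six lines}
Let $M(3,6)\simeq\C^{18}$ be the space of matrices $x=(\ell_1,\dots,\ell_6)$,
and let $\Mp(3,6)$ be the open set where no minor
$D(ijk)=\det(\ell_i,\ell_j,\ell_k)$ with $i<j<k$ vanishes. For a partition
$\la J\ra=\{J,J^c\}$ into two triples, we put $x\la J\ra=D(J)D(J^c)$, each
triple being written in increasing order.

For $x\in\Mp(3,6)$, the double plane
$$
\cS^*(x):\ y^2=(t\ell_1)\cdots(t\ell_6),\qquad t=(t_0,t_1,t_2),
$$
has fifteen nodes. The minimal resolutions $\cS(x)$ form a smooth family of K3
surfaces over $\Mp(3,6)$, with the holomorphic $2$-forms
$$
\f=(t_0dt_1\wedge dt_2-t_1dt_0\wedge dt_2+t_2dt_0\wedge dt_1)/y .
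$$
The exceptional curves and the pull back of a line give sixteen mutually
orthogonal classes in $H_2(\cS(x),\Z)$. Their orthogonal complement $T(x)$ has
rank $6$, and the Poincar\'e dual of $\f$ lies in $T(x)\otimes\C$.

\subsection{Cycles and periods on the Kummer locus}\label{cycles}
For distinct $p_1,\dots,p_6\in\C$, let $x(p)$ be the matrix with columns
$\tr(p_k^2,-p_k,1)$. Its minors are $D(ijk)=(p_j-p_i)(p_k-p_i)(p_k-p_j)$. The
reference point is $\dot x=x(\dot p)$, where $\dot p=(-3,-2,-1,1,2,3)$. Let
$C$ be the curve $u^2=\prod_k(w-p_k)$, with hyperelliptic involution $\iota$.
The map
$$
sym:C\times C\to\cS^*(x(p)),\qquad t=(1,w_1+w_2,w_1w_2),\quad y=u_1u_2,
$$
is the quotient by the group $G$ of order four generated by $\iota\times\iota$
and the exchange of the factors. We have
$sym^*\f=(w_1-w_2)\,dw_1\wedge dw_2/(u_1u_2)$.

Suppose that $p_1<\dots<p_6$ are real, and write $\i=\sqrt{-1}$. Let $c_k'$ be
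the lift of $[p_k,p_{k+1}]$ on which $1/u\in\i^k\R_{>0}$, and put
$c_k=c_k'-\iota c_k'$. These lifts come from one branch of $u$ on the upper
half plane, so $c_1,\dots,c_5$ is the standard chain of cycles:
$c_1+c_3+c_5=0$ in homology, and $c_k\cdot c_{k+1}=\pm1$ is independent of $k$.
We put
$$
(\g_1,\g_2,\g_3,\g_4)=(A_1,A_2,B_1,B_2)=(c_1,c_5,-c_2,c_4).
$$
Then $A_1\cdot B_1=A_2\cdot B_2=\pm1$, and the other pairs are disjoint.

Writing $\g_i=\g_i'-\iota\g_i'$, we have
$sym_*(\g_i\times\g_j)=2\,sym_*(\g_i'\times\g_j)$ as chains. Hence
$\frac12sym_*(\g_i\times\g_j)$ is an integral cycle. As the exceptional curves
are spheres, it lifts to a class $\g_{ij}\in H_2(\cS(x(p)),\Z)$. The choice of
the lift affects neither its period nor its intersections with $T(x(p))$. We
continue these classes from $\dot x$ along paths in $\Mp(3,6)$, and obtain a
multivalued holomorphic map
$$
\w(x)=(\w_{ij}(x))_{1\le i<j\le4}\in\C^6,\qquad \w_{ij}(x)=\int_{\g_{ij}}\f .
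$$
Along any path of the form $x(p)$, we have
\begin{equation}\label{minor}
\w_{ij}=\frac12\det\begin{pmatrix}\varPi_i\\ \varPi_j\end{pmatrix},\qquad
\varPi_i=\Big(\int_{\g_i}\frac{w\,dw}{u},\ \int_{\g_i}\frac{dw}{u}\Big),
\end{equation}
and $\w_{13}+\w_{24}=0$ by Riemann's bilinear relation on $C$. For real
$p_1<\dots<p_6$, we have
\begin{equation}\label{real}
\w_{34}=-K_{24},\quad \w_{14}=-\i K_{14},\quad
\w_{13}=-\i K_{12},\quad \w_{23}=\i K_{25},
\end{equation}
where
$$
K_{kl}=2\int_{p_k}^{p_{k+1}}\!\!\int_{p_l}^{p_{l+1}}
\frac{|w_1-w_2|}{|u_1u_2|}\,dw_2\,dw_1>0 .
$$
The signs listed in \cite{MT} are those of $-\w$. A common sign has no effect
on (\ref{intro}).

Let $(\ ,\ )$ be the symmetric bilinear form on $\C^6$ given by
$$
(z,z)=2\tr zHz=-2(2z_{12}z_{34}+2z_{14}z_{23}+z_{13}^2+z_{24}^2).
$$
The real symmetric matrix $H$ has signature $(2,4)$, and $H^{-1}=H$.

\begin{lemma}\label{isometry}
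The map $T(x)\otimes\C\ni\xi\mapsto(\xi\cdot\g_{ij})_{i<j}\in\C^6$ is an
isometry.
\end{lemma}
\pr
We may assume that $x=\dot x$. The orthogonal complement of the exceptional
curves in $H_2(\cS(x),\Q)$ is $H_2(\cS^*(x),\Q)$, and the projection of
$\g_{ij}$ to it is $\hat\g_{ij}=\frac12sym_*(\g_i\times\g_j)$. The involution
$y\mapsto-y$ is induced by $\iota\times1$. It negates $\hat\g_{ij}$ and fixes
the pull back of a line, so $\hat\g_{ij}\in T(x)\otimes\Q$. The projection
formula $sym_*\xi\cdot sym_*\eta=\sum_{g\in G}\xi\cdot g_*\eta$ gives
$$
\hat\g_{ij}\cdot\hat\g_{kl}=\tfrac12\{(\g_i\cdot\g_l)(\g_j\cdot\g_k)
-(\g_i\cdot\g_k)(\g_j\cdot\g_l)\}.
$$
This matrix is $H/2$. Hence the $\hat\g_{ij}$ form a basis of $T(x)\otimes\Q$,
and the dual basis has intersection matrix $2H$.
\qed

\section{The symmetric domain and theta functions}\label{domain}
\subsection{The normalized period matrix}
We write $z\in\C^6$ as a triple $(\alpha,Z,\beta)$, where
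$$
\alpha=z_{12},\qquad
Z=\begin{pmatrix}z_{14}&-\dfrac{z_{13}-\i z_{24}}{1+\i}\\
-\dfrac{z_{13}+\i z_{24}}{1-\i}&-z_{23}\end{pmatrix},\qquad \beta=z_{34}.
$$
Let $Z^*$ be the conjugate transpose of $Z$, and $Z^\#$ its adjugate. Then
$$
(z,z)=4(\det Z-\alpha\beta),\qquad \bar z=(\bar\alpha,Z^*,\bar\beta).
$$
The lattice $\Z^6$ consists of the triples with $Z=Z^*$,
$\alpha,\beta,Z_{11},Z_{22}\in\Z$ and $(1+\i)Z_{12}\in\Z[\i]$. We put
\begin{align*}
\D&=\{\tau\in M(2,2)\mid(\tau-\tau^*)/2\i>0\},\\
\widehat\D&=\{\beta\,(\det\tau,\tau,1)\mid\beta\in\C^\times,\ \tau\in\D\}
\subset\C^6.
\end{align*}

By Lemma \ref{isometry}, $(\w,\w)=0$ and $(\w,\bar\w)=\int\f\wedge\bar\f>0$.
So the real and imaginary parts of $\w$ span a positive plane. Its orthogonal
complement is negative definite and cannot contain the isotropic vector
$(1,0,0)$. Thus $\w_{34}\ne0$, and the normalized period matrix $\tau=\tau(x)$
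is defined by $\w=\w_{34}\,(\det\tau,\tau,1)$. We have
\begin{equation}\label{volume}
\int_{\cS(x)}\f\wedge\bar\f=(\w,\bar\w)
=8\,|\w_{34}|^2\det\frac{\tau-\tau^*}{2\i}.
\end{equation}
Hence $(\tau-\tau^*)/2\i$ is always definite. It is positive at $\dot x$ by
(\ref{real}), so every branch of $\w$ takes values in $\widehat\D$.

Let $S$ be a Hermitian matrix over $\Z[\i]$. The linear maps
\begin{align*}
N_S(\alpha,Z,\beta)&=(\alpha+\mathrm{tr}(ZS^\#)+\beta\det S,\ Z+\beta S,\ \beta),\\
W(\alpha,Z,\beta)&=(\beta,-Z^\#,\alpha)
\end{align*}
preserve $(\ ,\ )$, $\Z^6$ and $\widehat\D$. They induce $\tau\mapsto\tau+S$
and $\tau\mapsto-\tau^{-1}$.

Let $\varPi_A$ and $\varPi_B$ be the matrices with rows $\varPi_1,\varPi_2$
and $\varPi_3,\varPi_4$. Since $\w_{13}+\w_{24}=0$ at $x(p)$, we can rewrite
(\ref{minor}) as
\begin{equation}\label{kummer}
\w(x(p))=\tfrac12(\det\varPi_A,\ \varPi_A\varPi_B^\#,\ \det\varPi_B).
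\end{equation}

\subsection{Local monodromy}\label{local}
We call $r\in\Z^6$ a \emph{root} if $(r,r)=-2$. Its reflection is
$\rho_r(z)=z+(r,z)r$.

We recall the Picard--Lefschetz formula (see \cite[\S6]{L}). Suppose that a
proper holomorphic map from a complex manifold to a disc has exactly one
critical point, and that this point is nondegenerate. Let $\delta$ be the
vanishing cycle, an integral homology class of a nearby fiber. If the fibers
are surfaces, then $\delta\cdot\delta=-2$ and the monodromy is
$\g\mapsto\g+(\g\cdot\delta)\delta$. If they are curves, the monodromy is
$\g\mapsto\g\pm(\g\cdot\delta)\delta$.

Let $\varSigma\subset M(3,6)$ be the set where exactly one minor vanishes. The
minors are irreducible and pairwise non-proportional, so the complement of
$\Mp(3,6)\cup\varSigma$ has codimension two. For $x\in\varSigma$ with
$D(123)=0$, let $x_s$ be obtained from $x$ by replacing $\ell_3$ with
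$\ell_3-s\ell_4$, where $|s|$ is small. This minor then becomes $-sD(124)$, so
$(x,s)\mapsto x_s$ gives local coordinates on $M(3,6)$ along $\varSigma$. For
the other minors, we permute the indices.

\begin{lemma}\label{monodromy}
When $s$ turns around $0$, any branch $\w$ of the period vector at $x_s$ is
changed into $\rho_r(\w)$ for some root $r$.
\end{lemma}
\pr
In suitable affine coordinates, the three lines in question are $\xi=0$,
$\eta=0$ and $\xi+\eta=s$. We blow up the origin of the plane, and divide $y$
by an equation of the exceptional curve. For $s\neq0$, this resolves one node.
In the chart $\eta=\xi\zeta$, the family becomes
$$
y_1^2=\zeta\,\{\xi(1+\zeta)-s\}\,h,
$$
where $h$ is a unit near $\xi=0$. The other chart is symmetric to this one.

Near $\xi=\zeta=s=0$, the functions $\zeta$, $\xi(1+\zeta)-s$ and $s$ are
coordinates, so the family is the product of a node and a disc. The same holds
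at the corresponding point of the other chart, and at the twelve nodes away
from the origin. Blowing up these fourteen families of nodes, we obtain a
smooth threefold whose fiber over $s\ne0$ is $\cS(x_s)$. The only critical
point of $s$ is $\xi=1+\zeta=y_1=0$. It is nondegenerate, since
$s=\xi(1+\zeta)-y_1^2/(\zeta h)$ near this point.

Thus the monodromy is $\g\mapsto\g+(\g\cdot\delta)\delta$ with
$\delta\cdot\delta=-2$. It fixes the sixteen classes defining $T(x_s)$, so
$\delta\in T(x_s)$. By Lemma \ref{isometry}, $r=(\delta\cdot\g_{ij})_{i<j}$ is
a root and $\int_\delta\f=(r,\w)$. Hence $\w$ is changed into $\w+(r,\w)r$.
\qed

\subsection{Theta functions and reflections}
In this subsection, congruences are taken modulo $1+\i$. We identify $\{0,1\}$
with $\Z[\i]/(1+\i)$, and denote the nontrivial character of this additive
group by $\chi$. Note that
$\nu\equiv\bar\nu\equiv|\nu|^2\equiv\re((1+\i)\nu)$ for $\nu\in\Z[\i]$. For
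row vectors $a,b\in\{0,1\}^2$, we put $\tilde a=a/(1+\i)$,
$\tilde b=b/(1+\i)$ and
$$
\hh_{[ab]}(\tau)=\sum_{n\in\Z[\i]^2}
\ex\big[\tfrac12m\tau m^*+\re(m\tilde b^*)\big]
=(-1)^{a\tr b}\sum_{n\in\Z[\i]^2}\chi(n\tr b)\,\ex\big[\tfrac12m\tau m^*\big],
$$
where $m=n+\tilde a$, $\ex[z]=\exp(2\pi\i z)$ and $\tau\in\D$.

\begin{lemma}\label{theta}
Let $S$ be a Hermitian matrix over $\Z[\i]$, and let $U\in GL_2(\Z[\i])$ be
congruent to the unit matrix $E_2$. Then
\begin{itemize}
\item[$(1)$]
$\hh_{[ab]}^2(\tau+S)=(-1)^{aS\tr a}\,\hh_{[ab']}^2(\tau)$, where
$b'\equiv b+aS+(S_{11},S_{22})$;
\item[$(2)$]
$\hh_{[ab]}^2(-\tau^{-1})=(\det\tau)^2\,\hh_{[ba]}^2(\tau)$;
\item[$(3)$]
$\hh_{[ab]}^2(U\tr\tau\,U^*)=\hh_{[ab]}^2(\tau)$.
\end{itemize}
\end{lemma}
\pr
(1) We have $mSm^*=nSn^*+\re((1+\i)nS\tr a)+\frac12aS\tr a$. The first two
terms are rational integers, congruent to $S_{11}n_1+S_{22}n_2$ and
$n\tr(aS)$.

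(2) The lattice $\Z[\i]^2$ is self-dual for the pairing $\re(mk^*)$. For a
positive Hermitian matrix $Y$, the Fourier transform of $\exp(-\pi mYm^*)$ is
$(\det Y)^{-1}\exp(-\pi kY^{-1}k^*)$. Poisson summation gives
$\hh_{[ba]}(\i Y)=\pm(\det Y)^{-1}\hh_{[ab]}(\i Y^{-1})$, and (2) follows by
analytic continuation.

(3) We have $mU\tr\tau\,U^*m^*=m'\tau m'^*$ for $m'=\overline{mU}$. Here
$m'=n'+\tilde a$ with $n'=\overline{nU}+n_0$ and
$n_0=(\i a\bar U-a)/(1+\i)\in\Z[\i]^2$. The map $n\mapsto n'$ is bijective and
$n'\equiv n+n_0$. So the series is multiplied by $\chi(n_0\tr b)=\pm1$.
\qed

We define holomorphic functions on $\widehat\D$ by
$$
\varPhi_{[ab]}\big(\beta\,(\det\tau,\tau,1)\big)=\hh_{[ab]}^2(\tau)/\beta^2 .
$$
By Lemma \ref{theta}, the maps $N_S$ and $W$ permute them up to sign:
\begin{equation}\label{permute}
\varPhi_{[ab]}\circ N_S=(-1)^{aS\tr a}\,\varPhi_{[ab']},\qquad
\varPhi_{[ab]}\circ W=\varPhi_{[ba]}.
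\end{equation}

\begin{proposition}\label{invariance}
For every root $r$, the reflection $\rho_r$ preserves $\widehat\D$ and each
function $\varPhi_{[ab]}$.
\end{proposition}
\pr
Write $r=(\alpha,R,\beta)$, so that $\alpha\beta=\det R+\frac12$. By
(\ref{permute}) and $\rho_{gr}=g\rho_rg^{-1}$, we may replace $r$ with $N_Sr$
or $Wr$. Suppose that $\beta\ne0$. Applying a suitable $N_S$, we may assume
that $|R_{11}|,|R_{22}|\le|\beta|/2$ and $|R_{12}|^2\le\beta^2/2$. Then
$$
|\alpha\beta|\le|R_{11}R_{22}|+\big|\tfrac12-|R_{12}|^2\big|\le\tfrac34\beta^2,
$$
so applying $W$ decreases $|\beta|$. By repeating this, we may assume that
$\beta=0$ and $\det R=-\frac12$.

Now $\rho_r$ fixes the last coordinate. Since
$\tau R^\#+R\tau^\#=\mathrm{tr}(\tau R^\#)E_2$, it sends $\tau$ to
$$
\tau+2\{\mathrm{tr}(\tau R^\#)-\alpha\}R
=2R\tau^\#R-2\alpha R=U\tr\tau\,U^*+S,
$$
where
$$
U=(1+\i)R\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S=-2\alpha R .
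$$
Both matrices have entries in $\Z[\i]$, with $\det U=-\i$ and $S\equiv0$. As
$|(1+\i)R_{12}|^2=2R_{11}R_{22}+1$ is odd, we also have $U\equiv E_2$. The
assertion follows from Lemma \ref{theta} (1) and (3).
\qed

\section{Thomae type formula}
\subsection{Main Theorem}
We write $\hh_{\la J\ra}$ for $\hh_{[ab]}$ according to the first two rows of
Table \ref{table}. This is the correspondence of \cite{MT}. The third row is
used only in the proof.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccccccccc}
$J$ &123&124&125&135&134&234&235&145&245&345\\
$ab$&1111&0011&0010&0000&0001&1001&1000&1100&0100&0110\\ \hline
$k$ & &3&4&2&4&1&4&5&1&2
\end{tabular}
\caption{Partitions and characteristics}\label{table}
\end{table}

\begin{theorem}[Matsumoto--Terasoma]\label{main}
For each of the ten partitions $\la J\ra$, the identity
$$
\hh_{\la J\ra}^2(\tau(x))=\frac1{4\pi^4}\,x\la J\ra\,\w_{34}(x)^2
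$$
holds near $\dot x$, and along every path in $\Mp(3,6)$ starting from $\dot x$.
\end{theorem}

We deduce the theorem from two lemmas on the functions
$$
f_{[ab]}(x)=\varPhi_{[ab]}(\w(x))=\hh_{[ab]}^2(\tau(x))/\w_{34}(x)^2 .
$$

\begin{lemma}\label{multilinear}
Each $f=f_{[ab]}$ is a multilinear form in $\ell_1,\dots,\ell_6$.
\end{lemma}
\pr
A loop in $\Mp(3,6)$ bounds a disc in $\C^{18}$, which we may take to lie in
$\Mp(3,6)\cup\varSigma$ and to be transversal to $\varSigma$. So the
fundamental group is generated by the loops of Lemma \ref{monodromy}, joined
to $\dot x$ by arbitrary paths. By Proposition \ref{invariance}, $f$ is single
valued.

Next we show that $f(x_s)$ is bounded as $s\to0$ for each $x\in\varSigma$.
Since $\rho_r^2=1$, the matrix $\tau$ is a single valued function of $\sqrt s$
on a punctured disc. For each row vector $v\ne0$, the function $v\tau v^*$
takes values in the upper half plane, which is isomorphic to a disc. By the
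removable singularity theorem and the maximum principle, it has a limit in the
upper half plane. The entries of $\tau$ are linear combinations of such
functions, so $\tau$ has a limit in $\D$. The left hand side of (\ref{volume})
is bounded below by a positive constant, as we see by integrating only over a
fixed ball in $\P^2$ away from the six lines. Hence $1/\w_{34}$ is bounded,
and so is $f(x_s)$.

Therefore the Laurent series of $f(x_s)$ in $s$ has no negative terms for any
$x\in\varSigma$, and $f$ is holomorphic along $\varSigma$. The remaining set
has codimension two, so $f$ is entire by Hartogs' theorem.

Finally, multiplying one column by $\lambda$ near $1$ multiplies $\w$ by
$\lambda^{-1/2}$, and hence $f$ by $\lambda$. So every monomial in the Taylor
series of $f$ at the origin has degree one in each column.
\qed

Let $\sigma_kx$ be the matrix obtained from $x$ by exchanging $\ell_k$ and
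$\ell_{k+1}$. We put $v_1=v_2=(1,0)$, $v_3=(1,1)$ and $v_4=v_5=(0,1)$.

\begin{lemma}\label{exchange}
For $k=2,4$, we have
$$
f_{[a,b]}(\sigma_kx)=\begin{cases}
-f_{[a,b]}(x)&\text{if $a\tr v_k$ is odd},\\
f_{[a,b+v_k]}(x)&\text{if $a\tr v_k$ is even}.\end{cases}
$$
For $k=1,3,5$, we have
$$
f_{[a,b]}(\sigma_kx)=\begin{cases}
-f_{[a,b]}(x)&\text{if $b\tr v_k$ is odd},\\
f_{[a+v_k,b]}(x)&\text{if $b\tr v_k$ is even}.\end{cases}
$$
\end{lemma}
\pr
When $p_j$ runs over an interval, the vectors $\tr(p_j^2,-p_j,1)$ span $\C^3$.
By Lemma \ref{multilinear}, it is therefore enough to treat $x=x(p)$ with $p$
real and near $\dot p$.

Exchanging $p_k$ and $p_{k+1}$ by a half turn, we get a path from $x$ to
$\sigma_kx$. The curve $C$ returns to itself, and its cycles are changed by
$\g\mapsto\g\pm(\g\cdot c_k)c_k$. By \S\ref{cycles}, we have
$c_k=\pm v_k\tr(B_1,B_2)$ for even $k$, and $c_k=\pm v_k\tr(A_1,A_2)$ for odd
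$k$. So, with $S=\pm\tr v_kv_k$, the pair $(\varPi_A,\varPi_B)$ is changed into
$$
(\varPi_A+S\varPi_B,\ \varPi_B)\quad(k\text{ even}),\qquad
(\varPi_A,\ \varPi_B-S\varPi_A)\quad(k\text{ odd}).
$$
By (\ref{kummer}), $\w$ is changed into $N_S\w$ and $WN_SW\w$, respectively.
Now we apply (\ref{permute}), noting that $aS\tr a\equiv a\tr v_k$ and
$aS+(S_{11},S_{22})\equiv(a\tr v_k+1)v_k$ modulo $2$.
\qed

\subsection{Proof of the Main Theorem}
By Lemma \ref{exchange} for $k=1,2,4,5$, the multilinear form $f_{[1111]}$ is
alternating in $\ell_1,\ell_2,\ell_3$ and in $\ell_4,\ell_5,\ell_6$. Hence
$$
f_{[1111]}(x)=\kappa\,D(123)D(456)=\kappa\,x\la123\ra
$$
for a constant $\kappa$.

We now read Table \ref{table} from left to right. In a column marked $k$, the
characteristic comes from the preceding one by the rule of Lemma
\ref{exchange} which adds $v_k$. The partition comes from the preceding one,
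say $\la J\ra$, by the transposition $\sigma_k=(k,k+1)$; note that
$\la236\ra=\la145\ra$. Since $k$ and $k+1$ lie in different triples of
$\la J\ra$, we have $(\sigma_kx)\la J\ra=x\la\sigma_kJ\ra$. Therefore
$f_{[ab]}(x)=\kappa\,x\la J\ra$ holds in all ten columns, with the same
$\kappa$.

To find $\kappa$, we take $x=x(p)$ with $p=(-3,-2,-2+\e,2-\e,2,3)$ and let $\e$
decrease from $1$ to $0$. Then $x\la135\ra\to20\cdot20$. On each of the two
shrinking intervals $[p_2,p_3]$ and $[p_4,p_5]$, the product of the four
nonvanishing factors of $|u|^2$ tends to $80$, so the integral of $dw/|u|$
tends to $\pi/\sqrt{80}$. Thus
$$
-\w_{34}=K_{24}\to2\cdot4\cdot\frac{\pi^2}{80}=\frac{\pi^2}{10}.
$$
By (\ref{real}) and $\w_{24}=-\w_{13}$, we have
$$
\tau=\frac{\i}{K_{24}}
\begin{pmatrix}K_{14}&-K_{12}\\-K_{12}&K_{25}\end{pmatrix}.
$$
The integrals of $dw/|u|$ over $[p_1,p_2]$ and $[p_5,p_6]$ tend to infinity,
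and hence so do $K_{14}$ and $K_{25}$. In $K_{12}$, the factor
$|w_1-w_2|\le p_3-w_1$ cancels the factor $(p_3-w_1)^{1/2}$ of $|u_1|$, so
$K_{12}$ is bounded. Thus both eigenvalues of $\tau/\i$ tend to $+\infty$, and
$\hh_{[0000]}(\tau)\to1$. The limit of
$\hh_{[0000]}^2(\tau)=\kappa\,x\la135\ra\,\w_{34}^2$ is
$$
1=\kappa\cdot400\cdot\frac{\pi^4}{100},
$$
and we obtain $\kappa=1/(4\pi^4)$.
\qed

\begin{remark}
Taking ratios in Theorem \ref{main}, we recover the equality
$[\hh_{\la J\ra}^2(\tau(x))]=[x\la J\ra]$ in $\P^9$ of \cite{Ma}. Putting
$x=x(p)$ and using $(\ref{kummer})$, we recover Thomae's formula in genus two.
\end{remark}

\end{document}
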